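# A short proof of the almost sure convergence of geometric functionals of fractal percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klatt and Winter proved that the rescaled intrinsic volumes of the construction steps of supercritical fractal percolation in $\mathbb R^d$ converge almost surely, each to an explicit constant times the limit of the Galton–Watson martingale. We give a short proof of this theorem, including the formula for the constants. It replaces the renewal theorem for branching random walks by a one-step contraction in $L^2$, and the only limit theorem it cites is martingale convergence. The argument also gives convergence in $L^2$, and rates of convergence for the covariances of all intrinsic volumes.

## 1. Introduction

Fix integers $d\ge1$ and $M\ge2$ and a number $p\in(0,1]$. Starting from $F_0:=J:=[0,1]^d$, we obtain $F_n$ from $F_{n-1}$ by cutting each of its cubes into $M^d$ congruent closed subcubes and retaining these independently with probability $p$. The set $F:=\bigcap_n F_n$ is called *fractal percolation* [10]. It is nonempty with positive probability exactly when

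$$\mu:=M^dp>1,$$

and then its dimension is $D:=\log\mu/\log M$ almost surely on $\{F\ne\emptyset\}$, see [2]. We assume $\mu>1$ throughout.

Each $F_n$ is a finite union of cubes, so its intrinsic volumes $V_0(F_n),\dots,V_d(F_n)$ are defined. We need only three properties of $V_k$ on finite unions of compact convex sets [13, Ch. 4]. It is translation invariant, homogeneous of degree $k$, and additive:

$$V_k(K\cup L)=V_k(K)+V_k(L)-V_k(K\cap L),\qquad V_k(\emptyset)=0.$$

In [8], Klatt and Winter determined the limit of $M^{(k-D)n}\,\mathbb E V_k(F_n)$. In [9] they showed that the random variables $M^{(k-D)n}V_k(F_n)$ themselves converge almost surely. Their proof represents these variables by a branching process counted with a random characteristic. It then applies Nerman's strong law [11], in the lattice form due to Gatzouras [3], after checking its hypothesis by a maximal estimate that rests on a curvature bound from [8]. The same strong law had been used for parallel sets of random self-similar sets in [3, 14].

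Here we prove both results together, without this machinery. We subtract from the rescaled intrinsic volume the multiple of the number of cubes that has the same mean. The difference is an average of independent centred copies of the previous difference, plus a small boundary term. Averaging multiplies the $L^2$ norm by $\mu^{-1/2}<1$, so the difference decays exponentially.

**Outline.** Section 2 states the main theorem, and Section 3 an additional result on rates of convergence. Section 4 contains the complete proof of the main theorem. The rates are derived in Section 5.

## 2. Almost sure convergence and factorization of the limit

The $M^{dn}$ grid cubes of side length $M^{-n}$ in $J$ are the *basic cubes of level $n$*. Let $N_n$ be the number of them retained in $F_n$. Then

$$W_n:=\mu^{-n}N_n$$

is a nonnegative martingale of mean one, so it has an almost sure limit $W_\infty$.

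Put $\Sigma:=\{1,\dots,M^d\}$ and let $J_j$, $j\in\Sigma$, be the basic cubes of level 1. For $n\ge1$, let $F_n^j$ be the union of the retained level-$n$ subcubes of $J_j$. Finally, set

$$Z_n^k:=M^{(k-D)n}V_k(F_n)=\mu^{-n}M^{kn}V_k(F_n).$$

The following statement is [9, Theorem 2.2], together with the description of the constant from [8, Theorem 1.1] and with $L^2$ convergence added.

**Theorem 2.1.** *Let $p\in(M^{-d},1]$ and $k\in\{0,\dots,d\}$. The limit $\overline{\mathcal V}_k(F):=\lim_{n\to\infty}\mathbb E Z_n^k$ exists and equals*

$$V_k(J)+\sum_{T\subset\Sigma,\ |T|\ge2}(-1)^{|T|-1}\sum_{n=1}^\infty M^{(k-D)n}\,\mathbb E V_k\Big(\bigcap_{j\in T}F_n^j\Big),\tag{2.1}$$

*where all series converge absolutely. Moreover, as $n\to\infty$,*

$$Z_n^k\longrightarrow Z_\infty^k:=\overline{\mathcal V}_k(F)\,W_\infty\qquad\text{almost surely and in }L^2.$$

The classical values $\mathbb E W_\infty=1$ and $\operatorname{Var}(W_\infty)=(1-p)/(\mu-1)$, see [1, Theorem I.6.2], now give the covariance structure found in [9].

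**Corollary 2.2.** *For $k,\ell\in\{0,\dots,d\}$, we have $\mathbb E Z^k_\infty=\overline{\mathcal V}_k(F)$ and*

$$\operatorname{Cov}(Z^k_\infty,Z^\ell_\infty)=\overline{\mathcal V}_k(F)\,\overline{\mathcal V}_\ell(F)\,\frac{1-p}{\mu-1}.$$

**Remark 2.3.** The proof combines known ideas.

- The inclusion–exclusion decomposition (4.1) is the starting point of [8, 9].
- Lemma 4.2 plays the role of [8, Lemma 7.2], but is proved from additivity alone. A similar bound for Betti numbers appears in [6, Section 3]. Lemma 4.3 is the usual second moment count on a tree.
- Estimating a centred recursion in $L^2$ is the basic step of Rösler's contraction method [12]. See [7] for its use with fragmentation trees.
- Passing from summable mean square errors to almost sure convergence is classical for branching processes, see [5, Ch. VI] and also [4].

Our contribution is to apply the contraction to $Z_n^k-(\mathbb EZ_n^k)W_n$, which yields the convergence, the factorization and the constant at once. None of the results just listed is used in the proof.

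## 3. Additional results: rates for the finite approximations

It is asked in [9, Section 3] whether $\operatorname{Var}(Z_n^k)\to\operatorname{Var}(Z_\infty^k)$, and this is proved there for $k=d$ and $k=d-1$. The $L^2$ convergence in Theorem 2.1 answers the question for every $k$. In fact, the error bounds obtained in [9] for the surface area hold for all intrinsic volumes.

**Theorem 3.1.** *Let $p\in(M^{-d},1]$ and $k,\ell\in\{0,\dots,d\}$. Then $\mathbb EZ_n^k-\mathbb EZ_\infty^k=O((p/M)^n)$ and*

$$\operatorname{Cov}(Z_n^k,Z_n^\ell)-\operatorname{Cov}(Z_\infty^k,Z_\infty^\ell)=\begin{cases}O((p/M)^n),&p^2>M^{1-d},\\ O(n(p/M)^n),&p^2=M^{1-d},\\ O(\mu^{-n}),&p^2<M^{1-d}.\end{cases}$$

## 4. Proof of Theorem 2.1

Let $\varphi_j$ be the homothety of ratio $1/M$ that maps $J$ onto $J_j$. The basic cubes of level $n$ are $J_\sigma:=\varphi_{\sigma_1}\circ\dots\circ\varphi_{\sigma_n}(J)$, $\sigma\in\Sigma^n$. We realize the model by independent Bernoulli variables $\xi_\sigma$ of parameter $p$, indexed by the nonempty words $\sigma$. The cube $J_\sigma$ is retained if and only if

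$$\chi_\sigma:=\xi_{\sigma_1}\xi_{\sigma_1\sigma_2}\cdots\xi_{\sigma_1\dots\sigma_n}=1.$$

If $X$ is a function of the family $(\xi_\sigma)_\sigma$, we write $X^{(j)}$ for the same function of $(\xi_{j\sigma})_\sigma$. The $X^{(j)}$, $j\in\Sigma$, are independent copies of $X$, and they are independent of $(\xi_j)_{j\in\Sigma}$. The set $F_n^j$ equals $\varphi_j(F_{n-1}^{(j)})$ if $\xi_j=1$ and is empty otherwise.

Fix $k$ and drop it from the notation. Write $\|\cdot\|$ for the $L^2$ norm, put $\kappa:=\mu/(\mu-1)$, and let

$$U_n^T:=\mu^{-n}M^{kn}\,V_k\Big(\bigcap_{j\in T}F_n^j\Big).$$

We need one estimate, which is proved at the end of the section.

**Proposition 4.1.** *There is a constant $c=c(d)$ such that, for all $n\ge1$ and all $T\subset\Sigma$ with $|T|\ge2$,*

$$\|W_n\|\le\sqrt\kappa\qquad\text{and}\qquad\|U_n^T\|\le c\sqrt\kappa\,M^{-n/2}.$$

*Proof of Theorem 2.1.* Apply inclusion–exclusion to $F_n=\bigcup_jF_n^j$. By homogeneity and translation invariance, $U_n^{\{j\}}=\mu^{-1}\xi_jZ_{n-1}^{(j)}$. Hence

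$$Z_n=\frac1\mu\sum_{j\in\Sigma}\xi_jZ_{n-1}^{(j)}+Y_n,\qquad Y_n:=\sum_{T\subset\Sigma,\ |T|\ge2}(-1)^{|T|-1}U_n^T.\tag{4.1}$$

Counting cubes gives the same recursion without the last term:

$$W_n=\frac1\mu\sum_{j\in\Sigma}\xi_jW_{n-1}^{(j)}.\tag{4.2}$$

Let $a_n:=\mathbb EZ_n$. Since $M^dp=\mu$, taking expectations in (4.1) gives

$$a_n=a_{n-1}+\mathbb EY_n,\qquad a_0=V_k(J).\tag{4.3}$$

By Proposition 4.1, each series $\sum_n\mathbb EU_n^T$ with $|T|\geq 2$ converges absolutely. Thus $a_n$ converges to (2.1).

Now consider the centred variables $R_n:=Z_n-a_nW_n$, and note that $R_0=0$. By (4.1)–(4.3),

$$R_n=\frac1\mu\sum_{j\in\Sigma}\xi_jR_{n-1}^{(j)}+\big(Y_n-W_n\,\mathbb EY_n\big).$$

The $M^d$ variables $\xi_jR_{n-1}^{(j)}$ are independent and centred, and each has second moment $p\|R_{n-1}\|^2$. Their sum therefore has norm $\sqrt\mu\,\|R_{n-1}\|$. The term in brackets has norm at most $(1+\|W_n\|)\|Y_n\|$. By Proposition 4.1, there is thus a constant $C$, independent of $n$, with

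$$\|R_n\|\le\mu^{-1/2}\|R_{n-1}\|+CM^{-n/2}.$$

Iteration gives $\|R_n\|\le Cn\min(\mu,M)^{-n/2}$. Consequently $\mathbb E\sum_nR_n^2<\infty$, and $R_n\to0$ almost surely and in $L^2$.

The martingale $(W_n)$ is bounded in $L^2$, so it also converges in both senses. Hence $Z_n=a_nW_n+R_n\to\overline{\mathcal V}_k(F)W_\infty$ almost surely and in $L^2$. $\square$

Proposition 4.1 follows from a deterministic bound and a count of pairs. Call a set *of level $n$* if it is a possibly empty union of faces, of any dimensions $0,\dots,d$, of basic cubes of level $n$. Two such faces are disjoint or meet in a common face. Hence the sets of level $n$ are closed under intersection.

**Lemma 4.2.** *There is a constant $c=c(d)$ such that $M^{kn}|V_k(K)|\le cm$ whenever a set $K$ of level $n$ is covered by $m$ basic cubes of level $n$.*

*Proof.* Let $c/2$ be the maximum of $|V_k(L)|$ over all $k$ and the finitely many unions $L$ of faces of $J$. We use induction on $m$, the case $m=0$ being trivial. If $K\subset Q_1\cup\dots\cup Q_m$, put $K':=K\cap(Q_1\cup\dots\cup Q_{m-1})$, which is again of level $n$. By additivity,

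$$V_k(K)=V_k(K')+V_k(K\cap Q_m)-V_k(K'\cap Q_m).$$

The last two sets are unions of faces of $Q_m$, so each contributes at most $M^{-kn}c/2$ in absolute value. The induction hypothesis applies to $K'$. $\square$

**Lemma 4.3.** *For every $\sigma\in\Sigma^n$, we have $\mathbb E[\chi_\sigma N_n]\le\kappa p^n\mu^n$.*

*Proof.* For $0\le i\le n$, at most $M^{di}$ words $\tau\in\Sigma^n$ have a longest common prefix with $\sigma$ of length $n-i$. Each of them satisfies $\mathbb E[\chi_\sigma\chi_\tau]=p^{n+i}$. Thus $\mathbb E[\chi_\sigma N_n]\le p^n\sum_{i=0}^n\mu^i\le\kappa p^n\mu^n$. $\square$

*Proof of Proposition 4.1.* For $A\subset\Sigma^n$, let $N_A:=\sum_{\sigma\in A}\chi_\sigma$. Since $N_A\le N_n$, Lemma 4.3 gives

$$\|\mu^{-n}N_A\|^2\le\mu^{-2n}\,\mathbb E[N_AN_n]\le\kappa\,|A|\,M^{-dn}.\tag{4.4}$$

The choice $A=\Sigma^n$ proves the first bound.

For the second, pick distinct $j,j'\in T$ and a facet $H$ of $J_j$ that contains $J_j\cap J_{j'}$. Let $A$ index the level-$n$ subcubes of $J_j$ that meet $H$, so that $|A|=M^{(d-1)(n-1)}\le M^{(d-1)n}$. The set $\bigcap_{i\in T}F_n^i$ is of level $n$ and lies in $F_n^j\cap H$. It is therefore covered by the $N_A$ retained cubes with index in $A$. Lemma 4.2 gives $|U_n^T|\le c\mu^{-n}N_A$, and (4.4) gives the claim. $\square$

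## 5. Expectations and covariances of the finite approximations

The rates come from the same recursion, once we use that an intersection requires retained cubes on both sides. We now write $a_n^k$ and $Y_n^k$ to show the dependence on $k$, and put $v_k:=\overline{\mathcal V}_k(F)$ and $\rho:=p/M$.

**Lemma 5.1.** *We have $\mathbb E\big[|Y_n^k|(1+W_n)\big]=O(\rho^n)$.*

*Proof.* Take $T$, $j$, $j'$ and $A$ as in the last proof. Let $P$ be the set of pairs $(\sigma,\tau)$ of words of length $n$ with $\sigma_1=j$, $\tau_1=j'$ and $J_\sigma\cap J_\tau\ne\emptyset$. Such a pair has $\sigma\in A$, so $|P|\le3^dM^{(d-1)n}$. Every point of $\bigcap_{i\in T}F_n^i$ lies in $J_\sigma$ for some $(\sigma,\tau)\in P$ with $\chi_\sigma\chi_\tau=1$. By Lemma 4.2,

$$|U_n^T|\le c\mu^{-n}\sum_{(\sigma,\tau)\in P}\chi_\sigma\chi_\tau .$$

For $(\sigma,\tau)\in P$, we have $\mathbb E[\chi_\sigma\chi_\tau]=p^{2n}$. For any $\omega\in\Sigma^n$, the letter $\omega_1$ differs from $j$ or from $j'$. Hence at least one of $\chi_\sigma,\chi_\tau$ is independent of the other two factors in $\chi_\sigma\chi_\tau\chi_\omega$, and

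$$\mathbb E[\chi_\sigma\chi_\tau\chi_\omega]\le p^n\big(\mathbb E[\chi_\sigma\chi_\omega]+\mathbb E[\chi_\tau\chi_\omega]\big).$$

Summing over $\omega$ and using Lemma 4.3 gives $\mathbb E[\chi_\sigma\chi_\tau W_n]\le2\kappa p^{2n}$. Since $\mu^{-n}M^{(d-1)n}p^{2n}=\rho^n$, the claim follows by summing over $P$ and $T$. $\square$

*Proof of Theorem 3.1.* Lemma 5.1 and (4.3) give $a_n^k=v_k+O(\rho^n)$, which is the first assertion.

Write (4.1) as $Z_n^k=S_n^k+Y_n^k$. Lemma 4.2 gives $|Z_n^k|\le cW_n$, and then (4.2) gives $|S_n^k|\le cW_n$. Thus

$$|Z_n^kZ_n^\ell-S_n^kS_n^\ell|\le cW_n\big(|Y_n^k|+|Y_n^\ell|\big).$$

Let $b_n:=\mathbb E[Z_n^kZ_n^\ell]$. By independence,

$$\mathbb E[S_n^kS_n^\ell]=\mu^{-1}b_{n-1}+(1-M^{-d})\,a_{n-1}^ka_{n-1}^\ell .$$

Together with Lemma 5.1, this yields

$$b_n=\mu^{-1}b_{n-1}+(1-M^{-d})v_kv_\ell+O(\rho^n).$$

Without the error term, this recursion has the fixed point $b:=v_kv_\ell(\mu-p)/(\mu-1)$. Hence $b_n-b=O(\varepsilon_n)$, where $\varepsilon_n:=\sum_{i=0}^n\mu^{-(n-i)}\rho^i\geq\rho^n$. It follows that

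$$\operatorname{Cov}(Z_n^k,Z_n^\ell)=b_n-a_n^ka_n^\ell=v_kv_\ell\,\frac{1-p}{\mu-1}+O(\varepsilon_n).$$

The three cases of the theorem arise according as $\mu\rho=M^{d-1}p^2$ is greater than, equal to or less than $1$. $\square$
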